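\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tos}{\twoheadrightarrow}
\newcommand{\imp}{\Rightarrow}
\newcommand{\gen}[1]{\maltese_{#1}}
\newcommand{\ngen}[2]{\maltese_{#1}^{#2}}
\newcommand{\ver}[1]{\langle #1\rangle}
\newcommand{\gd}{\mathbin{?}}
\newcommand{\gdp}[1]{\mathbin{?_{#1}}}
\newcommand{\sub}[2]{\{#1:=#2\}}
\newcommand{\syn}{\Uparrow}
\newcommand{\chk}{\Downarrow}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\safe}{\ \mathsf{safe}}
\newcommand{\eb}{\mathbf{b}}
\newcommand{\eo}{\mathbf{o}}
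\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\rl}[3][]{\dfrac{#2}{#3}\,{\scriptstyle\mathsf{#1}}}
\newcommand{\LS}{\lambda^{\to}}
\newcommand{\LF}{\lambda^{\mathsf{F}}}
\newcommand{\LW}{\lambda^{\mathsf{F}\omega}}
\newcommand{\LT}{\lambda^{\mathcal{T}}}

\title{Verifiers and Generators without Normalization:\\
Exact Epistemic Semantics for Polymorphic and Dependent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Barenbaum's epistemic realizability, a proposition is interpreted by two untyped programs, a verifier and a generator, and a realizer is a program that the verifier accepts. Completeness was known for minimal, second-order and higher-order logic, for realizers that are pure and $\beta$-normalizing. The normalization hypothesis was conjectured to be superfluous. We prove this conjecture, and we weaken purity to the absence of exposed generators. We then extend the semantics to all domain-free pure type systems with $\beta\eta$-conversion, including inductive families with dependent elimination. In each of these theories, normalizing or not, an untyped term realizes a type if and only if it has a normal form of that type.
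\end{abstract}

\section{Introduction}

A realizability interpretation says which programs count as evidence for a proposition. It usually gives no way of recognizing them, because the clause for implication quantifies over all realizers of the antecedent. In \emph{epistemic realizability}, proposed by Barenbaum~\cite{B26}, evidence is recognized by running a single test. This paper determines exactly which terms pass that test, and shows that the answer persists for dependent types.

\paragraph{Verifiers and generators.}
The interpretation of~\cite{B26} gives each proposition $A$ a \textbf{verifier} $\ver{A}$ and a \textbf{generator} $\gen{A}$. These are programs of an untyped \emph{metacalculus}. For implication:
\[
\ver{A\imp B}M \to \ver{B}(M\,\gen{A})
\qquad\qquad
\gen{A\imp B}\to\lambda x.(\ver{A}x\gd\gen{B})
\]
The guard $T\gd N$ continues as $N$ once $T$ has reduced to the success constant $\star$. Write $M^\Gamma$ for the result of replacing each variable declared in $\Gamma$ by the generator of its type. Then $M$ \emph{realizes} $A$ under $\Gamma$ if $\ver{A}M^\Gamma\tos\star$.

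\paragraph{What was known.}
The main results of~\cite{B26} are soundness and completeness for the simply typed $\lambda$-calculus, System F and System F$\omega$. Completeness states that the normal form of a realizer of $A$ has type $A$. It assumes that the realizer is \emph{pure}, that is, an ordinary untyped term, and that it \emph{has} a normal form. Section~6 of~\cite{B26} conjectures that the second assumption can be removed. It also leaves open whether the semantics extends to systems with dependent elimination, and whether positive connectives can be interpreted without encodings. We know of no later progress on these questions.

\paragraph{Contributions.}
\begin{enumerate}
\item We \textbf{prove the conjecture} for the three metacalculi of~\cite{B26}, with their definitions unchanged. Our completeness theorem (Thm.~\ref{thm:comp}) makes no assumption at all on the realizer. Any metaterm that realizes $A$ yields a normal proof of $A$, whose only extra hypotheses are the types of the generators that occur in the metaterm outside tests.

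\item We define verifiers and generators for \textbf{dependent types}. They cover every domain-free pure type system with $\beta\eta$-conversion, extended with inductive families and their \textbf{dependent eliminators}. For every type $A$ and every untyped term $M$ we prove (Thms.~\ref{thm:dsound} and~\ref{thm:dcomp}):
\[
M \text{ realizes } A \text{ under } \Gamma
\quad\iff\quad
M \text{ has a normal form } v \text{ with } \Gamma\vdash v:A.
\]
The theory need not be functional, normalizing or consistent.

\item It follows that all typable terms of a theory are realizers \textbf{if and only if the theory is normalizing} (Cor.~\ref{cor:norm}). In that case realizability coincides with provability. This applies in particular to the Calculus of Constructions.
\end{enumerate}

\paragraph{The method.}
The completeness proofs of~\cite{B26} proceed by induction on a measure of the normal form, which must therefore be given in advance. We read the normal form off the successful run instead. Each generator is associated with a well-typed term, its \emph{name}, and each successful test with a well-typed normal term, its \emph{certificate}. Every reduction step preserves this association, and changes the associated term only by computation and $\eta$-expansion. For F$\omega$, names and certificates are a device of the proof. For dependent types they become part of the metacalculus, because types refer to them.

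\paragraph{Structure of the paper.}
Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:poly} treats the three calculi of~\cite{B26}, and Sec.~\ref{sec:dep} treats dependent types. Sec.~\ref{sec:concl} discusses related work and limitations. The appendix proves the facts about normal terms used in Sec.~\ref{sec:dep}.

\section{Preliminaries}\label{sec:prelim}

We write $\tos$ for the reflexive--transitive closure of $\to$, and $E\sub{x}{t}$ for capture-avoiding substitution. Bound variables are renamed silently, and reduction rules are closed under arbitrary contexts.

Each calculus of pure terms below has $\eta$-reduction and a \emph{computation} relation $\to_c$. The latter is $\beta$ in Sec.~\ref{sec:poly} and $\beta\iota$ in Sec.~\ref{sec:dep}. The word \emph{normal} always refers to $\to_c$. We put
\[
t\sqsubseteq u \quad\text{if and only if}\quad t\tos_c v \text{ and } u\tos_\eta v \text{ for some } v .
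\]

\begin{lemma}\label{lem:comm}
In each of these calculi, $\tos_c$ and $\tos_\eta$ commute. The relation $\sqsubseteq$ is a preorder, compatible with the term formers. If $t\sqsubseteq t'$ and $u\sqsubseteq u'$, then $t\sub{x}{u}\sqsubseteq t'\sub{x}{u'}$.
\end{lemma}
\begin{proof}
By~\cite[Lem.~3.3.6]{Bar84}, it suffices to close each peak $t_1\leftarrow_\eta t\to_c t_2$ by at most one $c$-step from $t_1$ and some $\eta$-steps from $t_2$. The only overlaps are $(\lambda x.t\,x)\,u$ and $\lambda x.(\lambda y.t)\,x$, and their analogues for type abstraction. There $t_1=t_2$. In every other case the $c$-redex survives the $\eta$-step exactly once. All copies of the $\eta$-redex survive the $c$-step, since reduction creates no free variables. Contracting these residuals closes the peak.

Commutation makes $\sqsubseteq$ transitive. The other properties are inherited from $\tos_c$ and $\tos_\eta$.
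\end{proof}

\section{Epistemic Realizability without Normalization}\label{sec:poly}

The main results of this section are \textbf{soundness} for terms with a typable normal form (Thm.~\ref{thm:sound}) and \textbf{completeness} for arbitrary metaterms (Thm.~\ref{thm:comp}).

\paragraph{The typed calculus ($\LW$).}
We recall the definitions of~\cite{B26}. Kinds are built from base kinds and $\mathtt{Prop}$ by arrows. Types are built from type variables $a$ and \emph{eigenvariables} $\eb$, each of which has a fixed kind:
\[
A,B ::= a \mid \eb \mid \lambda a.A \mid A\,B \mid A\imp B \mid \forall a.A
\qquad\quad
t,u ::= x \mid \lambda x.t \mid t\,u \mid \Lambda a.t \mid t\,A
\]
All types are well-kinded and are identified up to $\beta$-conversion. Their free variables are those of their normal forms. \emph{Propositions} are types of kind $\mathtt{Prop}$, and environments assign propositions to term variables. The judgment $\Gamma\vdash t:A$ is given by the variable rule and the usual introduction and elimination rules for $\imp$ and $\forall$. An expression is \emph{ground} if it has no free type variables. It may contain eigenvariables.

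\paragraph{The metacalculus ($\LW_{\mathfrak m}$).}
Metaterms $M,N,T$ extend terms with $\star$, $T\gd M$, $\gen{A}$, $\ver{A}M$ and the binder $\nu\eb.M$, where $A$ is a proposition. Terms are also called \emph{pure} metaterms. The reduction rules are:
\[
\begin{array}{ll@{\qquad}ll}
(1)& (\lambda x.M)\,N\to M\sub{x}{N} & (6)& \ver{A\imp B}M\to\ver{B}(M\,\gen{A})\\
(2)& (\Lambda a.M)\,A\to M\sub{a}{A} & (7)& \gen{\forall a.A}\to\Lambda a.\gen{A}\\
(3)& \star\gd M\to M & (8)& \ver{\forall a.A}M\to\nu\eb.\ver{A\sub{a}{\eb}}(M\,\eb)\\
(4)& \ver{P}\gen{P}\to\star & (9)& \nu\eb.M\to M\\
(5)& \gen{A\imp B}\to\lambda x.(\ver{A}x\gd\gen{B})
\end{array}
\]
In rule~2, $A$ has the kind of $a$. In rule~4, $P$ has the form $\eb\,A_1\ldots A_k$. In rule~8, $\eb$ is fresh and has the kind of $a$. In rule~9, $\eb\notin\fv(M)$. On pure terms, $\beta$ consists of rules 1 and~2. The $\eta$-rules are $\lambda x.t\,x\to t$ and $\Lambda a.t\,a\to t$, where the bound variable is not free in $t$.

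\paragraph{The two fragments.}
The second-order calculi $\LF$ and $\LF_{\mathfrak m}$ are the fragments whose only kind is $\mathtt{Prop}$. The calculi $\LS$ and $\LS_{\mathfrak m}$ also omit type variables, $\forall$, $\Lambda$, type application and $\nu$. For $\LS_{\mathfrak m}$, rules 5 and~6 are definitions in~\cite{B26} rather than reductions. This does not affect success: every metaterm reduces to its unfolding, and unfolding sends each step to zero or more steps. Our constructions stay within each fragment, so \emph{all results of this section hold for all three calculi}.

\paragraph{Normal typing.}
We use the familiar bidirectional description of normal terms, with one addition. In an environment $\Delta$, some variables are marked as \emph{parameters} ($p$), and the others are \emph{hypotheses} ($h$). A parameter stands for a normal term that is not yet known, so it may not occur in head position. An ordinary environment $\Gamma$ contains only hypotheses.
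\begin{gather*}
\rl{h:A\in\Delta}{\Delta\vdash h\syn A}\quad
\rl{p:A\in\Delta}{\Delta\vdash p\chk A}\quad
\rl{\Delta\vdash n\syn A}{\Delta\vdash n\chk A}\quad
\rl{\Delta\vdash n\syn A\imp B\quad\Delta\vdash u\chk A}{\Delta\vdash n\,u\syn B}\\[1ex]
\rl{\Delta\vdash n\syn\forall a.A}{\Delta\vdash n\,B\syn A\sub{a}{B}}\quad
\rl{\Delta,h:A\vdash t\chk B}{\Delta\vdash\lambda h.t\chk A\imp B}\quad
\rl{\Delta\vdash t\sub{a}{\eb}\chk A\sub{a}{\eb}}{\Delta\vdash\Lambda a.t\chk\forall a.A}
\end{gather*}
Substitutions respect kinds, and $\eb\notin\fv(\Delta,t,A)$ in the last rule.

\begin{lemma}[Normal typing]\label{lem:nt}\leavevmode
\begin{enumerate}
\item $\Gamma\vdash t\chk A$ if and only if $t$ is normal and $\Gamma\vdash t:A$.
\item If $\Gamma\vdash n\syn A$, each free type variable or eigenvariable of $A$ is free in $\Gamma$ or in $n$.
\item If $\Gamma\vdash t\chk A$ and $t\to_\eta t'$, then $\Gamma\vdash t'\chk A$. The same holds for $\syn$.
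\end{enumerate}
\end{lemma}
\begin{proof}
All three items are inductions on derivations.

For (1), a term that synthesizes a type is never an abstraction, so the rules above form no redex. Conversely, consider the function part of a typable normal application. It is not an abstraction of the matching sort, by normality. It is not one of the other sort, by the shape of its type. So it synthesizes its type. In the rule for $\Lambda$ we rename between a type variable and a fresh eigenvariable. Item (2) is immediate.

For (3), only root steps need an argument. Suppose $\Gamma\vdash\lambda h.n\,h\chk A\imp B$ with $h\notin\fv(n)$. Then $\Gamma,h:A\vdash n\syn A'\imp B$ and $\Gamma,h:A\vdash h\chk A'$, so $A'=A$. The declaration of $h$ is not used for $n$, so $\Gamma\vdash n\chk A\imp B$. Suppose $\Gamma\vdash\Lambda a.n\,a\chk\forall a.A$ with $a\notin\fv(n)$. Then $\Gamma\vdash n\syn\forall a.A'$, where $A'\sub{a}{\eb}=A\sub{a}{\eb}$ and $\eb\notin\fv(\Gamma,n,A)$. By (2), $\eb\notin\fv(A')$. Hence $A'=A$.
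\end{proof}

\subsection{Soundness of $\LW$ with respect to $\LW_{\mathfrak m}$}

The first lemma is from~\cite{B26}.

\begin{lemma}[Correctness]\label{lem:corr}
If $A$ is ground, then $\ver{A}\gen{A}\tos\star$.
\end{lemma}
\begin{proof}
By induction on the size of the normal form of $A$. An applied eigenvariable is handled by rule~4. For $B\imp C$ the test reduces to $\ver{C}(\ver{B}\gen{B}\gd\gen{C})$. For $\forall a.B$ it reduces to $\nu\eb.\ver{B'}\gen{B'}$, where $B'=B\sub{a}{\eb}$. Both reduce to $\star$ by the induction hypothesis (i.h.).
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Let $\Gamma$, $A$ and the pure term $M$ be ground. If $M$ has a normal form $v$ with $\Gamma\vdash v:A$, then $\ver{A}M^\Gamma\tos\star$.
\end{theorem}
\begin{proof}
We have $M^\Gamma\tos v^\Gamma$ and $\Gamma\vdash v\chk A$. By Lem.~\ref{lem:nt}(2), all judgments in this derivation are ground. We show by induction that $n\syn A$ implies $n^\Gamma\tos\gen{A}$, and that $t\chk A$ implies $\ver{A}t^\Gamma\tos\star$.

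For hypotheses this is the definition of $(\cdot)^\Gamma$. The passage from $\syn$ to $\chk$ is Lem.~\ref{lem:corr}. The remaining cases are:
\begin{align*}
(n\,u)^\Gamma&\tos\gen{A\imp B}\,u^\Gamma\tos\ver{A}u^\Gamma\gd\gen{B}\tos\gen{B}\\
(n\,B)^\Gamma&\tos\gen{\forall a.A}\,B\tos\gen{A\sub{a}{B}}\\
\ver{A\imp B}(\lambda h.t)^\Gamma&\tos\ver{B}t^{\Gamma,h:A}\tos\star\\
\ver{\forall a.A}(\Lambda a.t)^\Gamma&\tos\nu\eb.\ver{A\sub{a}{\eb}}(t\sub{a}{\eb})^\Gamma\tos\nu\eb.\star\to\star\qedhere
\end{align*}
\end{proof}

Together with Girard's normalization theorem~\cite{Gir72}, this gives back the soundness theorems of~\cite{B26}.

\subsection{Completeness of $\LW$ with respect to $\LW_{\mathfrak m}$}

Since $\gen{A}$ realizes every ground $A$, a completeness theorem for arbitrary metaterms must account for their generators. Call an occurrence of a generator \emph{exposed} if it lies neither in the condition of a guard nor in the argument of a verifier.

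Reserve a term variable $z$ that is never bound or declared. For each kind, reserve an eigenvariable $\eo$ that is never bound or chosen as fresh.

\begin{definition}[Skeleton]
The pure term $\sk(M)$ is defined homomorphically on the five pure formers, and by:
\begin{gather*}
\sk(N\gd M)=\sk(M)\qquad \sk(\star)=\sk(\ver{A}M)=z\\
\sk(\nu\eb.M)=\sk(M\sub{\eb}{\eo})\qquad \sk(\gen{B})=g\,a_1\ldots a_k
\end{gather*}
Here $a_1,\ldots,a_k$ are the free type variables of $B$, and $g$ is a new variable. The environment $\Gamma_M$ collects the declarations $g:\forall a_1\ldots a_k.B$, one for each exposed generator.
\end{definition}

If $M$ is pure, then $\sk(M)=M$ and $\Gamma_M$ is empty.

\begin{definition}[Representation]
We define two judgments. The judgment $\Delta\vdash M\rhd t$ says that $M$ represents the term $t$, which need not be typable. The judgment $\Delta\vdash T\rhd t:A$ says that $T$ is a test of $t$ against $A$. Variables declared in $\Delta$ never occur in the metaterm. We omit $\Delta$ when it does not change.
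\begin{gather*}
\rl{}{x\rhd x}\quad
\rl{M\rhd t}{\lambda x.M\rhd\lambda x.t}\quad
\rl{M\rhd t\quad N\rhd u}{M\,N\rhd t\,u}\quad
\rl{M\rhd t\quad a\notin\fv(\Delta)}{\Lambda a.M\rhd\Lambda a.t}\quad
\rl{M\rhd t}{M\,A\rhd t\,A}\\[1ex]
\rl[gen]{n\syn A}{\gen{A}\rhd n}\qquad
\rl[guard]{\Delta\vdash T\rhd u:A\quad\Delta,p:A\vdash M\rhd t}{\Delta\vdash T\gd M\rhd t\sub{p}{u}}\qquad
\rl[skip]{M\rhd t}{N\gd M\rhd t}\\[1ex]
\rl[new]{M\sub{\eb}{\eo}\rhd t}{\nu\eb.M\rhd t}\qquad
\rl[junk]{}{\star\rhd z}\qquad
\rl[junk]{}{\ver{A}M\rhd z}\\[1ex]
\rl[done]{t\chk A}{\star\rhd t:A}\qquad
\rl[ver]{M\rhd t}{\ver{A}M\rhd t:A}\qquad
\rl[imp]{\Delta,h:A\vdash T\rhd t:B}{\Delta\vdash T\rhd\lambda h.t:A\imp B}\\[1ex]
\rl[all]{T\rhd t\sub{a}{\eb}:A\sub{a}{\eb}\quad\eb\notin\fv(\Delta,t,A)}{\nu\eb.T\rhd\Lambda a.t:\forall a.A}\qquad
\rl[drop]{\nu\eb.T\rhd t:A\quad\eb\notin\fv(T)}{T\rhd t:A}
\end{gather*}
\end{definition}

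The rules \textsf{skip}, \textsf{new} and \textsf{junk} are needed only for impure realizers.

\begin{lemma}[Structural properties]\label{lem:str}\leavevmode
\begin{enumerate}
\item All judgments are stable under weakening, renaming of unreserved eigenvariables, and kind-preserving substitution of types for type variables.
\item Let $\Delta\vdash N\rhd u$. A judgment $M\rhd t$ or $M\rhd t:A$ under $\Delta$ stays derivable when $M$ and $t$ are replaced by $M\sub{x}{N}$ and $t\sub{x}{u}$.
\item Let $\Delta\vdash u\chk B$. A judgment derivable under $\Delta,p:B$ is derivable under $\Delta$ once its term $t$ is replaced by $t\sub{p}{u}$.
\item If $T=\nu\eb_1\ldots\nu\eb_k.\star$ with $k\geq0$, and $\Delta\vdash T\rhd t:A$, then $\Delta\vdash t\chk A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on derivations, choosing bound variables fresh for whatever is substituted. In (2), the terms in the premises of \textsf{gen} and \textsf{done} have only declared term variables free, so they are unchanged. In (3), the only rule that consults $p$ is the axiom $p\chk B$, and $u\chk B$ takes its place. In both items, the case of \textsf{guard} is the usual commutation of two substitutions. In (4), the last rule is \textsf{done}, \textsf{imp}, \textsf{all} or \textsf{drop}. The first gives the claim, the next two match the rules for abstractions, and the last is the i.h.
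\end{proof}

\begin{lemma}[Preservation]\label{lem:pres}
Let $M\to M'$. If $\Delta\vdash M\rhd t$, then $\Delta\vdash M'\rhd t'$ for some $t'$ with $t\sqsubseteq t'$. If $\Delta\vdash M\rhd t:A$, then $\Delta\vdash M'\rhd t':A$ for some $t'$ with $t\sqsubseteq t'$.
\end{lemma}
\begin{proof}
By induction on the derivation. Suppose first that the step induces a step in the metaterm of a premise. This is always the case for \textsf{imp} and \textsf{drop}. For \textsf{new}, note that reduction is stable under $\sub{\eb}{\eo}$. We apply the i.h.\ and then the same rule, renaming $\eb$ back to $a$ in the case of \textsf{all}. The side conditions persist because reduction creates no free variables, and Lem.~\ref{lem:comm} gives $t\sqsubseteq t'$.

A step in the discarded condition of \textsf{skip} changes nothing. Every reduct of a metaterm in \textsf{junk} again represents $z$, by \textsf{junk} and \textsf{new}. The root steps remain.
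\begin{itemize}
\item \emph{Rules 1 and 2.} The redex represents the corresponding pure redex. Contract the latter and use Lem.~\ref{lem:str}(2) or (1), respectively.
\item \emph{Rule 3.} The case of \textsf{skip} is trivial. For \textsf{guard}, we have $\star\rhd u:A$, so $u\chk A$ by Lem.~\ref{lem:str}(4). Then Lem.~\ref{lem:str}(3) gives $M\rhd t\sub{p}{u}$.
\item \emph{Rule 4.} The last rule is \textsf{ver}, and its premise comes from \textsf{gen}. So $t\syn P$, and \textsf{done} applies.
\item \emph{Rule 5.} We have $n\syn A\imp B$. Then $\ver{A}x\rhd x:A$, and $\gen{B}\rhd n\,p$ under $\Delta,p:A$. By \textsf{guard}, the reduct represents $\lambda x.n\,x$.
\item \emph{Rule 6.} We have $M\rhd t$. Under $\Delta,h:A$ we get $M\,\gen{A}\rhd t\,h$. By \textsf{ver} and \textsf{imp}, the reduct is a test of $\lambda h.t\,h$ against $A\imp B$.
\item \emph{Rule 7.} We have $n\syn\forall a.A$, and the reduct represents $\Lambda a.n\,a$.
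\item \emph{Rule 8.} We have $M\rhd t$, so $M\,\eb\rhd t\,\eb$. By \textsf{ver} and \textsf{all}, the reduct is a test of $\Lambda a.t\,a$ against $\forall a.A$.
\item \emph{Rule 9.} For \textsf{new}, the substitution is vacuous and the premise is the claim. For \textsf{all}, apply \textsf{drop}.
\end{itemize}
For rules 5--8 the new term is an $\eta$-expansion of the old one, as required.
\end{proof}

\begin{theorem}[Completeness]\label{thm:comp}
Let $M$ be any metaterm such that $\ver{A}M^\Gamma\tos\star$. Then $\sk(M)$ has a $\beta$-normal form $v$, and $\Gamma,\Gamma_M\vdash v:A$. In particular, if $M$ is pure, then $M$ is $\beta$-normalizing and its normal form has type $A$ under $\Gamma$.
\end{theorem}
\begin{proof}
Let $\Delta=\Gamma,\Gamma_M$. Induction on the size of $M$ gives $\Delta\vdash M^\Gamma\rhd\sk(M)$. Here \textsf{gen} handles the variables of $\Gamma$ and the exposed generators, while \textsf{skip}, \textsf{new} and \textsf{junk} handle the other impure formers. Hence $\Delta\vdash\ver{A}M^\Gamma\rhd\sk(M):A$.

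By Lem.~\ref{lem:pres} and transitivity, $\Delta\vdash\star\rhd t:A$ for some $t$ with $\sk(M)\sqsubseteq t$. By Lem.~\ref{lem:str}(4), $\Delta\vdash t\chk A$. Choose $v$ with $\sk(M)\tos_\beta v$ and $t\tos_\eta v$. Lem.~\ref{lem:nt}(3) gives $\Delta\vdash v\chk A$. By Lem.~\ref{lem:nt}(1), $v$ is normal and has type $A$.
\end{proof}

\begin{remark}[Standardization]
The route to the conjecture suggested in~\cite{B26} follows its proof that $M\tos\star$ implies a weak head reduction to $\star$. We have avoided that statement, because it fails for general metaterms of $\LF_{\mathfrak m}$. The metaterm $(\nu\eb.\lambda x.(\lambda y.x)\,\gen{\eb})\,\star$ reduces to $\star$. It has no weak head redex, since rule~9 is blocked until a step is taken under $\lambda x$.
\end{remark}

\begin{remark}[The strength of modus ponens]
Soundness is proved in~\cite{B26} by an elementary induction for minimal logic, and by reducibility candidates for System F. The difference is unavoidable. Suppose that ground pure realizers in $\LF_{\mathfrak m}$ are closed under modus ponens. Then every typable term normalizes, by induction on its typing derivation, with eigenvariables in place of free type variables. For $t\,u$, the i.h., subject reduction and Thm.~\ref{thm:sound} make $t$ and $u$ realizers. So $t\,u$ is a realizer, and Thm.~\ref{thm:comp} applies. The other cases are immediate. This argument and the two theorems use only induction on finite objects. Normalization of System F is not provable in second-order arithmetic~\cite{GLT89}, so neither is closure under modus ponens.
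\end{remark}

\section{Extension to Dependent Types}\label{sec:dep}

Anonymous generators do not suffice for dependent types. If two variables $x,y:A$ are both replaced by $\gen{A}$, then $P\,x$ and $P\,y$ become the same proposition. We therefore give each generator a name. We also let each successful test return a certificate, which can be substituted into later types. The main results of this section are again \textbf{soundness} (Thm.~\ref{thm:dsound}) and \textbf{completeness} (Thm.~\ref{thm:dcomp}).

\paragraph{The typed calculus ($\LT$).}
Abstractions carry no domain, as in the previous section and in~\cite{BS00}. Terms are built with sorts $s$, constructors $c$ and eliminators $e$:
\[
t,u,A,B ::= x\mid s\mid\Pi x{:}A.B\mid\lambda x.t\mid t\,u\mid c(\vec t\,)\mid e(t;\vec u)
\]
Sorts, products and terms of the form $c(\vec t\,)$ are called \emph{rigid}.

\begin{definition}[Theory]
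A theory $\mathcal T$ consists of the following data.
\begin{enumerate}
\item Arbitrary sets of sorts $\mathcal S$, axioms $\mathcal A\subseteq\mathcal S^2$ and rules $\mathcal R\subseteq\mathcal S^3$.
\item Constructors, each with one declaration $c:(\vec x:\vec A)B$. Either $B$ is a sort, and $c$ is a \emph{type former}. Or $B=I(\vec w)$ for a type former $I$, and $c$ is a \emph{constructor of $I$}.
\item Eliminators, each with one declaration $e:(\vec y:\vec Y,\ y:I(\vec y),\ \vec x:\vec A)B$, where $I:(\vec y:\vec Y)s$ is a type former.
\item For each such $e$ and each constructor $c$ of $I$, one rule $e(c(\vec z);\vec x)\to_\iota r$. The variables $\vec z,\vec x$ are distinct and include $\fv(r)$.
\end{enumerate}
\end{definition}

We write $\equiv$ for $\beta\eta\iota$-convertibility of untyped terms. The empty environment is well-formed, and $\Gamma,x:A$ is well-formed if $x$ is new and $\Gamma\vdash A:s$. Typing is defined for well-formed environments by:
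\begin{gather*}
\rl{x:A\in\Gamma}{\Gamma\vdash x:A}\qquad
\rl{(s,s')\in\mathcal A}{\Gamma\vdash s:s'}\qquad
\rl{\Gamma\vdash A:s_1\quad\Gamma,x:A\vdash B:s_2\quad(s_1,s_2,s_3)\in\mathcal R}{\Gamma\vdash\Pi x{:}A.B:s_3}\\[1ex]
\rl{\Gamma,x:A\vdash t:B\quad\Gamma\vdash\Pi x{:}A.B:s}{\Gamma\vdash\lambda x.t:\Pi x{:}A.B}\qquad
\rl{\Gamma\vdash t:\Pi x{:}A.B\quad\Gamma\vdash u:A}{\Gamma\vdash t\,u:B\sub{x}{u}}\\[1ex]
\rl{\Gamma\vdash t:A\quad\Gamma\vdash B:s\quad A\equiv B}{\Gamma\vdash t:B}\quad
\rl{(\Gamma\vdash u_i:A_i\rho)_i}{\Gamma\vdash c(\vec u):B\rho}\quad
\rl{\Gamma\vdash t:I(\vec w)\quad(\Gamma\vdash u_i:A_i\sigma\rho)_i}{\Gamma\vdash e(t;\vec u):B\sigma\rho}
\end{gather*}
The last two rules refer to the declarations above, with $\rho=\sub{\vec x}{\vec u}$ and $\sigma=\{\vec y:=\vec w,\ y:=t\}$. A \emph{type in $\Gamma$} is a sort, or a term $A$ with $\Gamma\vdash A:s$ for some $s$.

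We impose two conditions on theories. First, in each declaration $(\Theta)B$, the environment $\Theta$ is well-formed and $B$ is a type in $\Theta$. Second, the $\iota$-rules preserve types: if an instance of a left-hand side has type $A$ in $\Gamma$, then so does its contractum. A theory is \emph{normalizing} if every typable term has a $\beta\iota$-normal form. We do not assume this.

Without constructors and eliminators both conditions are vacuous, and we obtain all domain-free pure type systems with $\beta\eta$-conversion. Natural numbers, sums, $\Sigma$-types, $W$-types and identity types fit the format, with their dependent eliminators. For example, over the Calculus of Constructions take $\Nat:*$, $0:\Nat$, $\mathsf S:(k:\Nat)\Nat$ and
\[
\mathsf{rec}:(y:\Nat,\ P:\Nat\to *,\ x_0:P\,0,\ f:\Pi k{:}\Nat.P\,k\to P\,\mathsf S(k))\ P\,y
\]
with the two usual computation rules.

\paragraph{Basic properties of $\LT$.}
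The $\beta\iota$-rules form an orthogonal combinatory reduction system, so they are confluent~\cite{KOR93}. Since $\eta$ is confluent, Lem.~\ref{lem:comm} and the Hindley--Rosen lemma~\cite[Prop.~3.3.5]{Bar84} show that $\beta\eta\iota$ is confluent. Hence \emph{convertible rigid terms have the same outermost symbol and convertible components}.

We use the standard lemmas of weakening, substitution and generation. We also use \emph{validity} (if $\Gamma\vdash t:A$, then $A$ is a type in $\Gamma$) and \emph{subject reduction} for $\beta\iota$. Their usual proofs~\cite[Sec.~5.2]{Bar92},~\cite{BS00} need only that $\equiv$ is a congruence, is closed under substitution, and has the injectivity property just stated. The rules for $c$ and $e$ are treated as iterated applications, and root $\iota$-steps are covered by our second condition. We do not assume subject reduction for $\eta$.

\paragraph{Normal typing.}
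In the judgments $\syn$ and $\chk$, types are arbitrary terms taken modulo $\equiv$. An environment $\Delta$ is a list of hypotheses and parameters, with no typing condition. We only require that each variable be fresh for its own type and for the preceding declarations. The rules are the three rules $h\syn A$, $p\chk A$ and ``$n\syn A$ implies $n\chk A$'' of Sec.~\ref{sec:poly}, together with:
\begin{gather*}
\rl{(s,s')\in\mathcal A}{s\syn s'}\qquad
\rl{\Delta\vdash A\chk s_1\quad\Delta,h:A\vdash B\chk s_2\quad(s_1,s_2,s_3)\in\mathcal R}{\Delta\vdash\Pi h{:}A.B\syn s_3}\qquad
\rl{\Delta,h:A\vdash t\chk B}{\Delta\vdash\lambda h.t\chk\Pi h{:}A.B}\\[1ex]
\rl{n\syn\Pi x{:}A.B\quad u\chk A}{n\,u\syn B\sub{x}{u}}\qquad
\rl{(u_i\chk A_i\rho)_i}{c(\vec u)\syn B\rho}\qquad
\rl{n\syn I(\vec w)\quad n\text{ not rigid}\quad(u_i\chk A_i\sigma\rho)_i}{e(n;\vec u)\syn B\sigma\rho}
\end{gather*}
In the last rule, $\sigma=\{\vec y:=\vec w,\ y:=n\}$. The next lemma is proved in the appendix.

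\begin{lemma}[Normal typing]\label{lem:dnt}\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be well-formed and let $A$ be a type in $\Gamma$. Then $\Gamma\vdash t\chk A$ if and only if $t$ is normal and $\Gamma\vdash t:A$.
\item If $\Gamma\vdash t\chk A$ and $t\to_\eta t'$, then $\Gamma\vdash t'\chk A$.
\item The judgments $\syn$ and $\chk$ are stable under weakening. If $\Delta\vdash u\chk A$ and $p$ is a parameter, then $\sub{p}{u}$ sends judgments derivable under $\Delta,p:A,\Delta'$ to judgments derivable under $\Delta,\Delta'\sub{p}{u}$.
\end{enumerate}
\end{lemma}

\paragraph{The dependent metacalculus ($\LT_{\mathfrak m}$).}
We split variables into \emph{ordinary} variables $x$ and \emph{eigenvariables} $a,p$. Metaterms are built from ordinary variables by the formers of $\LT$, which we call \emph{pure}, and by:
\[
\star_t\qquad T\gdp{p}M\qquad\ngen{A}{n}\qquad\ver{A}M\qquad\nu a.T\qquad\nu_u a.T
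\]
The guard binds $p$ in $M$, and both forms of $\nu$ bind $a$ in $T$. The \emph{annotations} $t,n,u,A$ are terms of $\LT$ whose free variables are eigenvariables. We call $n$ the \emph{name} of the generator and $t$ the \emph{certificate}. As in $\LW_{\mathfrak m}$, the types $A$ of generators and verifiers are taken modulo conversion. No reduction takes place inside annotations.

Guards associate to the right, and we abbreviate
\[
\ver{\vec p:\vec A}\vec M\gd N\ :=\ \ver{A_1}M_1\gdp{p_1}\cdots\ver{A_k}M_k\gdp{p_k}N .
\]
The reduction rules are as follows. All newly bound variables are fresh.
\[
\begin{array}{rrcll}
(1)&(\lambda x.M)\,N&\to&M\sub{x}{N}\\
(2)&e(c(\vec M);\vec N)&\to&r\{\vec z:=\vec M,\ \vec x:=\vec N\}&\text{for each $\iota$-rule}\\
(3)&\star_t\gdp{p}M&\to&M\sub{p}{t}\\
(4)&\ver{A}\ngen{A}{n}&\to&\star_n\\
(5)&\ngen{\Pi p:A.B}{n}&\to&\lambda x.(\ver{A}x\gdp{p}\ngen{B}{n\,p})\\
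(6)&\ver{\Pi a{:}A.B}M&\to&\nu a.\ver{B}(M\,\ngen{A}{a})\\
(7)&\nu a.\star_t&\to&\star_{\lambda a.t}\\
(8)&\ver{s'}s&\to&\star_s&\text{if }(s,s')\in\mathcal A\\
(9)&\ver{s_3}(\Pi x{:}M.N)&\to&\ver{s_1}M\gdp{p}\nu_p a.\ver{s_2}(N\sub{x}{\ngen{p}{a}})&\text{if }(s_1,s_2,s_3)\in\mathcal R\\
(10)&\nu_u a.\star_t&\to&\star_{\Pi a:u.t}\\
(11)&\ver{C}c(\vec M)&\to&\ver{C}(\ver{\vec p:\vec A}\vec M\gd\ngen{B}{c(\vec p)})\\
(12)&e(\ngen{I(\vec w)}{n};\vec M)&\to&\ver{\vec p:\vec A\sigma}\vec M\gd\ngen{B\sigma}{e(n;\vec p)}&\text{if $n$ is not rigid}
\end{array}
\]
In rules 11 and~12, $\vec A$ and $B$ come from the declaration of $c$ or $e$, with $\vec x$ renamed to $\vec p$. Also $\sigma=\{\vec y:=\vec w,\ y:=n\}$.

Rules 5 and~6 are the rules of~\cite{B26} for implication, with names added. They cannot tell $f$ from $\lambda x.f\,x$, which is why $\equiv$ includes $\eta$. Rules 8--10 verify types themselves. Rule~12 gives meaning to positive types: when an eliminator meets a generic element, it tests its other arguments and then becomes a generator for its result type. Rule~4 applies at every type, but Prop.~\ref{prop:atomic} shows that normalizing theories need only its atomic instances.

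We take the variables declared in $\Gamma$ to be eigenvariables, and all other variables of a term $M$ to be ordinary. The metaterm $M^\Gamma$ is obtained by replacing each $a$ with $a:A\in\Gamma$ by $\ngen{A}{a}$. We say that $M$ \textbf{realizes} $A$ under $\Gamma$ if $\ver{A}M^\Gamma\tos\star_t$ for some $t$. If the data of $\mathcal T$ are recursively enumerable, then so are $\equiv$ and $\to$. Realizability is then semi-decidable, as an epistemic semantics requires.

\begin{example}[Induction]
Let $\Gamma$ declare $P$, $x_0$ and $f$ with the types they have in the declaration of $\mathsf{rec}$. Then $M=\lambda x.\mathsf{rec}(x;P,x_0,f)$ realizes $\Pi a{:}\Nat.P\,a$:
\begin{align*}
\ver{\Pi a{:}\Nat.P\,a}M^\Gamma
&\tos\nu a.\ver{P\,a}\,\mathsf{rec}(\ngen{\Nat}{a};P^\Gamma,x_0^\Gamma,f^\Gamma)\\
&\tos\nu a.\ver{P\,a}\ngen{P\,a}{\mathsf{rec}(a;P,x_0,f)}\ \tos\ \star_M
\end{align*}
By contrast, testing $\lambda x.x_0$ against the same type leads to $\nu a.\ver{P\,a}\ngen{P\,0}{x_0}$, which is stuck.
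\end{example}

\subsection{Soundness of $\LT$ with respect to $\LT_{\mathfrak m}$}

\begin{theorem}[Soundness]\label{thm:dsound}
If the term $M$ has a $\beta\iota$-normal form $v$ with $\Gamma\vdash v:A$, then $M$ realizes $A$ under $\Gamma$.
\end{theorem}
\begin{proof}
Rules 1 and~2 give $M^\Gamma\tos v^\Gamma$. Validity and Lem.~\ref{lem:dnt}(1) give $\Gamma\vdash v\chk A$. We prove two claims by simultaneous induction on derivations:
\begin{itemize}
\item[(a)] If $\Gamma\vdash n\syn A$ and $n$ is not rigid, then $n^\Gamma\tos\ngen{A}{n'}$ for some non-rigid $n'\equiv n$.
\item[(b)] If $\Gamma\vdash t\chk A$, then $\ver{A}t^\Gamma\tos\star_{t'}$ for some $t'\equiv t$.
\end{itemize}
Since types are taken modulo $\equiv$, substituting $t'$ for $t$ in a type does not change it.

For (a), the case of a hypothesis is immediate. In an application $n\,u$, the term $n$ has a product type. So it is not rigid, because rigid terms synthesize only sorts and types $I(\vec w)$. By the i.h.,
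\[
(n\,u)^\Gamma\tos\ngen{\Pi p:A.B}{n'}\,u^\Gamma\tos\ver{A}u^\Gamma\gdp{p}\ngen{B}{n'p}\tos\ngen{B\sub{p}{u}}{n'u'} .
\]
For $e(n;\vec u)$, the i.h.\ reduces $n^\Gamma$ to a generator to which rule~12 applies. The guards then succeed from left to right, by (b) for the $u_i$. They leave $\ngen{B\sigma\rho}{e(n';\vec u')}$.

For (b), consider the form of $t$.
\begin{itemize}
\item If $t$ is neither rigid nor an abstraction, use (a) and rule~4.
\item If $t=\lambda a.u$, then $\ver{\Pi a{:}A.B}t^\Gamma\tos\nu a.\ver{B}u^{\Gamma,a:A}\tos\nu a.\star_{u'}\to\star_{\lambda a.u'}$.
\item If $t$ is a sort, use rule~8.
\item If $t=\Pi a{:}B.C$, apply rule~9 with the triple used in the derivation. By the i.h.\ for $B$ we reach $\nu_{B'}a.\ver{s_2}C^{\Gamma,a:B}$. The i.h.\ for $C$ and rule~10 give $\star_{\Pi a:B'.C'}$.
\item If $t=c(\vec u)$, apply rule~11. The guards succeed by the i.h., leaving $\ver{B\rho}\ngen{B\rho}{c(\vec u')}$. Rule~4 applies.\qedhere
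\end{itemize}
\end{proof}

\subsection{Completeness of $\LT$ with respect to $\LT_{\mathfrak m}$}

Names and certificates are now explicit, so the representation relation of Sec.~\ref{sec:poly} splits into a function and an invariant.

\begin{definition}[Erasure]
The term $|M|$ is defined homomorphically on pure formers, and by:
\begin{gather*}
|{\star_t}|=t\qquad|\ngen{A}{n}|=n\qquad|\ver{A}M|=|M|\qquad|T\gdp{p}M|=|M|\sub{p}{|T|}\\
|\nu a.T|=\lambda a.|T|\qquad|\nu_u a.T|=\Pi a{:}u.|T|
\end{gather*}
\end{definition}

\begin{lemma}[Erasure]\label{lem:erase}
If $M\to M'$, then $|M|\sqsubseteq|M'|$.
\end{lemma}
\begin{proof}
Induction on $M$ gives $|M\sub{x}{N}|=|M|\sub{x}{|N|}$ and $|M\sub{p}{t}|=|M|\sub{p}{t}$. So rules 1 and~2 erase to a $\beta$-step and an $\iota$-step. Rules 5 and~6 erase to the $\eta$-expansions of $n$ to $\lambda x.n\,x$ and of $|M|$ to $\lambda a.|M|\,a$.

The two sides of every other rule have the same erasure. For rule~9, the right-hand side erases to $(\Pi a{:}p.|N|\sub{x}{a})\sub{p}{|M|}$, which is $\Pi x{:}|M|.|N|$. For rules 11 and~12, it erases to $c(|\vec M|)$ and $e(n;|\vec M|)$. Closure under contexts follows from Lem.~\ref{lem:comm}.
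\end{proof}

\begin{definition}[Safety]
The judgments $\Delta\vdash M\safe$ and $\Delta\vdash T\div A$ are defined inductively. Ordinary variables are safe, and a pure former applied to safe metaterms is safe. In the remaining rules, $p$ is declared as a parameter and $a$ as a hypothesis:
\begin{gather*}
\rl{n\syn A}{\ngen{A}{n}\safe}\qquad
\rl{\Delta\vdash T\div A\quad\Delta,p:A\vdash M\safe}{\Delta\vdash T\gdp{p}M\safe}\qquad
\rl{t\chk A}{\star_t\div A}\qquad
\rl{M\safe}{\ver{A}M\div A}\\[1ex]
\rl{\Delta\vdash T\div A\quad\Delta,p:A\vdash T'\div B\quad p\notin\fv(B)}{\Delta\vdash T\gdp{p}T'\div B}\qquad
\rl{\Delta,a:A\vdash T\div B}{\Delta\vdash\nu a.T\div\Pi a{:}A.B}\\[1ex]
\rl{\Delta\vdash u\chk s_1\quad\Delta,a:u\vdash T\div s_2\quad(s_1,s_2,s_3)\in\mathcal R}{\Delta\vdash\nu_u a.T\div s_3}
\end{gather*}
\end{definition}

Safety constrains only the generators and tests inside a metaterm. In particular, $M^\Gamma$ is safe under $\Gamma$ for every term $M$.

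\begin{lemma}[Preservation]\label{lem:dpres}
Both judgments are preserved by reduction.
\end{lemma}
\begin{proof}
Both judgments are stable under weakening, and under the parameter substitutions of Lem.~\ref{lem:dnt}(3). They are also stable under substitution of safe metaterms for ordinary variables, since these variables do not occur in annotations. Each of these facts is an induction on derivations.

We now proceed by induction on the derivation. Steps below the root follow from the i.h. The root steps are as follows.
\begin{itemize}
\item \emph{Rules 1 and 2.} The reduct is obtained by substituting safe metaterms into a safe metaterm. For rule~2, note that the pure term $r$ is safe.
\item \emph{Rule 3.} From $\star_t\div A$ we get $t\chk A$. Substitute $t$ for the parameter $p$. If the guard is a test against $B$, then $B$ is unchanged, since $p\notin\fv(B)$.
\item \emph{Rule 4.} Safety of the generator gives $n\syn A$, so $\star_n\div A$.
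\item \emph{Rule 5.} We have $\ver{A}x\div A$. From $n\syn\Pi p{:}A.B$ we get $n\,p\syn B$ under $\Delta,p:A$.
\item \emph{Rule 6.} Under $\Delta,a:A$, the metaterm $M\,\ngen{A}{a}$ is safe. So the reduct is a test against $\Pi a{:}A.B$.
\item \emph{Rules 7, 8 and 10.} These are the normal typing rules for abstractions, sorts and products.
\item \emph{Rule 9.} We have $\ver{s_1}M\div s_1$, and $p\chk s_1$ under $\Delta,p:s_1$. Under $\Delta,p:s_1,a:p$, the generator $\ngen{p}{a}$ is safe, so $\ver{s_2}(N\sub{x}{\ngen{p}{a}})\div s_2$. Hence the reduct is a test against $s_3$.
\item \emph{Rule 11.} Each $M_i$ is safe, so each condition is a test against $A_i$. Under $\Delta,\vec p:\vec A$ we have $c(\vec p)\syn B$. So the new argument of $\ver{C}$ is safe.
\item \emph{Rule 12.} We have $n\syn I(\vec w)$, and $n$ is not rigid. So $e(n;\vec p)\syn B\sigma$ under $\Delta,\vec p:\vec A\sigma$, and we conclude as for rule~11.\qedhere
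\end{itemize}
\end{proof}

\begin{theorem}[Completeness]\label{thm:dcomp}
Let $\Gamma$ be well-formed, let $A$ be a type in $\Gamma$, and let $M$ be any term. If $M$ realizes $A$ under $\Gamma$, then $M$ has a $\beta\iota$-normal form $v$, and $\Gamma\vdash v:A$.
\end{theorem}
\begin{proof}
Let $\ver{A}M^\Gamma\tos\star_t$. Since $\Gamma\vdash\ver{A}M^\Gamma\div A$, Lem.~\ref{lem:dpres} gives $\Gamma\vdash t\chk A$. Since $|\ver{A}M^\Gamma|=M$, Lem.~\ref{lem:erase} gives $M\sqsubseteq t$. Choose $v$ with $M\tos_{\beta\iota}v$ and $t\tos_\eta v$. By Lem.~\ref{lem:dnt}(2), $\Gamma\vdash v\chk A$. Lem.~\ref{lem:dnt}(1) concludes.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:norm}
A theory is normalizing if and only if $\Gamma\vdash t:A$ always implies that $t$ realizes $A$ under $\Gamma$. In a normalizing theory, a type is realizable if and only if it is inhabited.
\end{corollary}
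\begin{proof}
Combine Thms.~\ref{thm:dsound} and~\ref{thm:dcomp} with validity and subject reduction.
\end{proof}

The domain-free Calculus of Constructions with $\beta\eta$-conversion is a subsystem of Miquel's implicit calculus, which is strongly normalizing~\cite{Miq01}. So realizability coincides with provability for this calculus, and for the corresponding version of each system of the $\lambda$-cube.

\begin{example}[Consistency]
In no theory is a type $\Pi a{:}s.a$ realizable under the empty environment. To see this, note that a non-rigid term that synthesizes a type is a hypothesis followed by applications and eliminations. So a closed normal inhabitant must be $\lambda a.n$ with $a:s\vdash n\syn a$. Rigid terms have rigid types, so $n$ is headed by $a$. The type $s$ of $a$ permits no application or elimination. Hence $n=a$ and $s\equiv a$, which is false. This covers $*:*$, where the type is inhabited by Girard's paradox. The verifier accepts none of its inhabitants.
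\end{example}

In~\cite{B26}, a verifier matches a generator only at atomic types, and correctness is a lemma. The same is possible here when the theory is normalizing.

\begin{proposition}[Atomic matching]\label{prop:atomic}
For a normalizing theory, Thms.~\ref{thm:dsound} and~\ref{thm:dcomp} remain true when rule~4 is restricted to types that are not convertible to a product.
\end{proposition}
\begin{proof}
Completeness is inherited, since there are fewer reductions. The proof of soundness uses rule~4 only to obtain $\ver{A}\ngen{A}{n}\tos\star_{n'}$ with $n'\equiv n$. Moreover, the derivation constructed for Lem.~\ref{lem:dnt}(1) involves only types of $\mathcal T$, by validity. We may take $A$ normal, and we prove this reduction by induction on its size.

If $A$ is not a product, then it is not convertible to one, by Lem.~\ref{lem:head}. So the restricted rule applies. If $A=\Pi a{:}B.C$, the i.h.\ for $B$ and then for $C$ gives
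\[
\ver{A}\ngen{A}{n}\tos\nu a.\ver{C}(\ver{B}\ngen{B}{a}\gdp{p}\ngen{C\sub{a}{p}}{n\,p})\tos\nu a.\ver{C}\ngen{C}{n\,u}\tos\star_{\lambda a.t}
\]
where $u\equiv a$ and $t\equiv n\,u$. Thus $\lambda a.t\equiv n$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The pure realizers of a type are exactly the terms that reduce to a normal proof of it. We have shown this for ground judgments in the three calculi of~\cite{B26} (Thms.~\ref{thm:sound} and~\ref{thm:comp}). We have also shown it for all domain-free pure type systems with $\beta\eta$-conversion and inductive families (Thms.~\ref{thm:dsound} and~\ref{thm:dcomp}).

\paragraph{Related work.}
Verifiers, generators and the metacalculi of Sec.~\ref{sec:poly} are due to Barenbaum~\cite{B26}. Completeness of a set-based semantics for simple types goes back to Hindley~\cite{Hin83}. For System F, such results are generally confined to types whose quantifiers occur positively; see Pistone~\cite{Pis19}. Those semantics keep the universal quantification in the clause for implication.

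The ingredients of our dependent metacalculus have well-known ancestors. Without their checks, named generators and certifying verifiers are the \emph{reflect} and \emph{reify} maps of normalization by evaluation~\cite{BS91}, which were extended to Martin-L\"of type theory in~\cite{AAD07}. Rule~5 has the shape of a dependent function contract~\cite{FF02}. Bidirectional checking of normal terms with generic values is the basis of Coquand's algorithm~\cite{Coq96}. Dybjer~\cite{Dyb12} reads the meaning explanations of type theory as program testing, and proposes evaluating open expressions in the impredicative case. What we add is the use of these devices on arbitrary untyped terms, and the exact description of the terms that are accepted.

\paragraph{Limitations.}
Sec.~\ref{sec:dep} treats pure realizers only, and its eliminators carry their motives. Conversion of types is a primitive of $\LT_{\mathfrak m}$, as it is of $\LW_{\mathfrak m}$. The calculus $\LT_{\mathfrak m}$ is not confluent in general, since rule~9 chooses a triple of sorts. Success therefore means that some reduction succeeds.

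\paragraph{Future work.}
Cumulative universes are not covered. Treating them would require a subtyping test in rule~4. The questions raised in~\cite{B26} about classical logic and about Scott's idempotent operators are not addressed here.

\appendix
\section{Dependent Types --- Properties of $\LT$}

\subsection{Dependent Types: Heads of Types}

For untyped terms, $\eta$ cannot be postponed after $\iota$, because contracting $\lambda x.c(\vec t\,)\,x$ may create an $\iota$-redex. For typable terms it can. The argument adapts the usual one for $\beta$~\cite{Tak95}.

By considering the first root step, if there is one, we see that $t\tos_\eta u$ implies one of the following:
\begin{itemize}
\item[(i)] $t=\lambda z.w$, where $w\tos_\eta u\,z$ and $z\notin\fv(u)$.
\item[(ii)] $t$ and $u$ have the same outermost former, and each immediate subterm of $t$ $\eta$-reduces to the corresponding subterm of $u$.
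\end{itemize}
We also use two consequences of generation. Subterms of typable terms are typable, and every type of an abstraction is convertible to a product.

\begin{lemma}[Postponement]\label{lem:post}
If $t$ is typable and $t\tos_\eta u\to_{\beta\iota}u'$, then $t\tos_{\beta\iota}t'\tos_\eta u'$ for some $t'$.
\end{lemma}
\begin{proof}
By induction on the size of $t$. In case (i), the i.h.\ gives $w\tos_{\beta\iota}w'\tos_\eta u'\,z$, and we take $t'=\lambda z.w'$. In case (ii), a step below the root of $u$ is handled by the i.h. Two cases remain.

Suppose $u=(\lambda x.u_1)\,u_2$ and $u'=u_1\sub{x}{u_2}$. Then $t=(\lambda x.w)\,t_2$ with $t_2\tos_\eta u_2$. Moreover, either $w\tos_\eta u_1$ or $w\tos_\eta(\lambda x.u_1)\,x\to_\beta u_1$. In both cases $w\tos_{\beta\iota}w'\tos_\eta u_1$ for some $w'$, using the i.h.\ in the second. Take $t'=w'\sub{x}{t_2}$.

Suppose $u=e(c(\vec v);\vec u)$ is contracted at the root. Then $t=e(t_0;\vec t\,)$ with $t_0\tos_\eta c(\vec v)$ and $\vec t\tos_\eta\vec u$. The term $t_0$ has a type $I(\vec w)$, so it is not an abstraction. Hence $t_0=c(\vec v')$ with $\vec v'\tos_\eta\vec v$. So $t$ is a redex for the same rule, and its contractum $\eta$-reduces to $u'$.
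\end{proof}

\begin{lemma}[Heads of types]\label{lem:head}
If a type $A$ in $\Gamma$ is convertible to a rigid term, then $A$ $\beta\iota$-reduces to a rigid type in $\Gamma$.
\end{lemma}
\begin{proof}
This is trivial if $A$ is a sort, so let $\Gamma\vdash A:s$. By confluence, $A$ $\beta\eta\iota$-reduces to a rigid term $H$. Applying Lem.~\ref{lem:post} and subject reduction along this reduction gives $A\tos_{\beta\iota}A'\tos_\eta H$ with $\Gamma\vdash A':s$. A sort is not convertible to a product, so $A'$ is not an abstraction. Hence case (ii) holds, and $A'$ is rigid.
\end{proof}

\subsection{Dependent Types: Normal Typing (Lem.~\ref{lem:dnt})}

\paragraph{Item 1, from typing to normal typing.}
We use induction on the derivation of $\Gamma\vdash t:A$, for normal $t$. The conversion rule is absorbed, because types are taken modulo $\equiv$. A term that checks against a type and is not an abstraction synthesizes that type. This settles applications, whose function part is not an abstraction.

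For $e(n;\vec u)$, the i.h.\ gives $n\chk I(\vec w)$. So $n$ is not an abstraction, and $n\syn I(\vec w)$. If $n$ were rigid, then by injectivity it would be headed by a constructor of $I$, and $e(n;\vec u)$ would be a redex. The other rules translate directly. Each judgment of the resulting derivation comes from a judgment of the given one.

\paragraph{Item 1, from normal typing to typing.}
The rules form no redex, so $t$ is normal. We prove two claims by simultaneous induction, for well-formed $\Gamma$:
\begin{itemize}
\item[(a)] If $\Gamma\vdash n\syn A$, then $\Gamma\vdash n:A'$ for some $A'\equiv A$.
\item[(b)] If $\Gamma\vdash t\chk A$ and $A$ is a type in $\Gamma$, then $\Gamma\vdash t:A$.
\end{itemize}
Hypotheses and sorts are immediate, and products follow from (b) used twice.

For $n\,u$, the i.h., validity, Lem.~\ref{lem:head} and conversion give $\Gamma\vdash n:\Pi x{:}A'.B'$, with components convertible to the given ones. By generation, $A'$ is a type. So $\Gamma\vdash u:A'$ by (b), and the application rule applies.

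For $c(\vec u)$, we apply (b) to the arguments from left to right. At each stage $A_i\rho$ is a type, by the condition on declarations and the substitution lemma. For $e(n;\vec u)$, we first obtain $\Gamma\vdash n:I(\vec w')$ with $\vec w'\equiv\vec w$, as in the application case. Generation shows that $\vec w'$ has the types $\vec Y\sub{\vec y}{\vec w'}$. We then continue as for $c(\vec u)$.

For $\lambda h.t\chk A$, the type $A$ is convertible to a product, so it is not a sort. By Lem.~\ref{lem:head} it reduces to some $\Pi h{:}B.C$ that has a sort. Generation and (b) give $\Gamma,h:B\vdash t:C$. We conclude by abstraction and conversion.

Finally, let $n\chk A$ come from $n\syn A$, so that $\Gamma\vdash n:A'$ with $A'\equiv A$. If $A$ has a sort, we use conversion. Otherwise $A$ is itself a sort. If $A'$ is also a sort, then $A'=A$. If not, $A'$ has a sort and reduces to $A$ by Lem.~\ref{lem:head}. Then $A$ has a sort after all, by subject reduction.

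\paragraph{Item 2.}
We first show the following. If $\Gamma\vdash n\syn C$, and $h$ is free neither in $n$ nor in the types of $\Gamma$, then $C$ is convertible to a term without $h$. We use induction on the derivation. Only applications and eliminations need an argument. There, the i.h.\ gives a term without $h$ that is convertible to $\Pi x{:}A.B$ or to $I(\vec w)$. By confluence, it reduces to a term of that form, which is still without $h$. We compute the result type from this reduct.

We now prove item~2 together with its analogue for $\syn$, by induction on derivations. Steps below the root follow from the i.h., because they change the types that depend on the reduced subterm only up to $\equiv$. A term that synthesizes a type is not an abstraction. So it keeps its outermost former, and the side condition on eliminators persists.

For a root step, let $\Gamma\vdash\lambda h.n\,h\chk\Pi h{:}A.B$ with $h\notin\fv(n)$. Under $\Gamma,h:A$ we have $n\syn\Pi x{:}A'.B'$ and $h\chk A'$, with $B'\sub{x}{h}\equiv B$. Hence $A'\equiv A$. The declaration of $h$ is not used for $n$, so $\Gamma\vdash n\syn\Pi x{:}A'.B'$. By the first paragraph and confluence, we may assume that $h$ is free in neither $A'$ nor $B'$. Then $\Pi x{:}A'.B'\equiv\Pi h{:}A.B$, and so $\Gamma\vdash n\chk\Pi h{:}A.B$.

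\paragraph{Item 3.}
Both statements are inductions on derivations, using that $\equiv$ is closed under substitution. The axiom $p\chk A$ is replaced by the weakened derivation of $u\chk A$. A term that synthesizes a type is not a parameter, so substitution preserves its outermost former. In particular, the side condition on eliminators persists.\qed

\end{document}
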